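\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The Levi signature and closed range for $\dbar$ and $\dbarb$ in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\dbar$ is solvable up to the boundary of a smooth bounded domain in $\C^n$, in Gevrey classes of large order and in every degree $k\ge q$, if and only if the Levi form has at most $q-1$ negative eigenvalues at each point. On a Gevrey boundary, the same condition makes the $\dbarb$-complex exact in degrees $q\le k\le n-1-q$. No metric, auxiliary form, finite type condition or comparison of eigenvalues is involved. We also show that H\"ormander's weighted $L^2$ estimate holds under the signature condition alone, with a loss of $\exp(\tau^\epsilon)$ for every $\epsilon>0$. The proof combines Morse theory with the action of the Weyl algebra on cohomology. An example shows that the results apply to real algebraic hypersurfaces that fail weak $Y(q)$ in every metric.
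\end{abstract}

\maketitle

\section{Introduction}

This paper solves the $\dbar$- and $\dbarb$-equations under a hypothesis that refers only to the signature of the Levi form. The \emph{index} of a Hermitian or real quadratic form is its number of negative eigenvalues. We consider a smooth bounded domain $\Om\subset\C^n$ whose Levi form has index less than $q$ everywhere. The Levi form may otherwise degenerate and change signature in any way.

Our starting point is the theorem of Coacalle and Raich \cite{CR} that $\dbarb$ has closed range in $L^2$ and in Sobolev spaces under the weak $Y(q)$ condition of \cite{HR15}. That condition compares a sum of Levi eigenvalues with a trace against an auxiliary field $\Upsilon$, and it depends on a metric. On a connected boundary it implies that the index is less than $q$ \cite[Section 2]{HR15}. The converse is false, even if one may choose the metric. Harrington and Raich point out in \cite[Section 1]{HR22} that counting eigenvalues is the natural hypothesis in the degenerate case, and that most known results need more. We show that in Gevrey classes the count is enough, and that for $\dbar$ it is also necessary. Unlike \cite{CR}, we treat only boundaries of domains, and we make no claim about closed range in $L^2$.

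For $q=1$ our hypothesis is pseudoconvexity. The $L^2$ and $C^\infty$ theories of $\dbar$ are then due to H\"ormander \cite{Hor} and Kohn \cite{K73}, and closed range of $\dbarb$ to Shaw, Boas and Kohn \cite{Sh,BS,K86}. The case of $n-q$ strictly positive eigenvalues goes back to Andreotti and Grauert \cite{AG} and to \cite{Hor}. Eastwood and Vigna Suria \cite{ES} proved that index less than $q$ makes $\Om$ $q$-complete, which solves $\dbar$ in the interior with no control at the boundary. For boundary estimates under various degenerate conditions, see \cite{Ho,Br,HR15,CR}.

The Morrey--Kohn--H\"ormander identity involves sums of eigenvalues, and we do not use it. Our methods draw on Laufer's use of holomorphic differential operators on Dolbeault cohomology \cite{La} and on the Laplace transform in the spirit of \cite{KS}. The guiding principle, familiar from Bernstein's inequality and the involutivity of characteristic varieties, is that a module over the Weyl algebra cannot be too concentrated in phase space. The global part uses the bumping method \cite{AG} and a summation over shrinking neighborhoods of the kind found in \cite{Du,CC}.

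The argument runs as follows. We first treat semialgebraic weights that depend on a large parameter. If the estimate fails, we obtain a functional on cohomology and hence a norm on the Weyl algebra. Induction on the dimension shows that this norm is almost logarithmically convex along the powers of any canonical coordinate. We can therefore localize the functional in phase space. Morse theory excludes localization at points far from a certain complex hypersurface. Concentration near that hypersurface, on the other hand, lets us shrink the volume of the localizing box at very little cost. By the uncertainty principle this can happen only boundedly many times.

Section \ref{s:def} fixes notation and states the semialgebraic result, Theorem \ref{t:model}. Section \ref{s:tools} contains the tools for its proof, which occupies Section \ref{s:model}. In Section \ref{s:basic} we prove the basic estimate and Theorem \ref{t:L2}. Sections \ref{s:dbar} and \ref{s:dbarb} prove Theorems \ref{t:dbar} and \ref{t:dbarb}, and Section \ref{s:ex} gives the example. We write $G^s$ for the Gevrey class of order $s$.

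\begin{thm}\label{t:dbarb}
Let $\Om\subset\C^n$ be a bounded domain whose boundary $M$ is of some Gevrey class, for instance real analytic. Suppose that the Levi form has index less than $q$ on $M$. For all sufficiently large $s$, the following hold.
\begin{enumerate}
\item If $0\le k\le n-1-q$, every $\dbarb$-closed form in $G^s_{0,k}(M)$ extends to a $\dbar$-closed form in $G^s_{0,k}(\bar\Om)$.
\item If $q\le k\le n-1-q$, the range of $\dbarb:G^s_{0,k-1}(M)\to G^s_{0,k}(M)$ is the space of $\dbarb$-closed forms. In particular, it is closed.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:dbar}
Let $\Om\subset\C^n$ be a bounded domain with $C^\infty$ boundary and $1\le q\le n-1$. The following are equivalent.
\begin{enumerate}[(i)]
\item The Levi form has index less than $q$ at every boundary point.
\item For all sufficiently large $s$ and all $k\ge q$, every $\dbar$-closed $f\in G^s_{0,k}(\bar\Om)$ equals $\dbar u$ for some $u\in G^s_{0,k-1}(\bar\Om)$.
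\item The conclusion of (ii) holds for one $s>1$ and all $k\geq q$.
\end{enumerate}
If they hold, $s$ is large, and $1\le k\le n-q$, then every $\dbar$-closed $G^s$ form of bidegree $(0,k)$ on $\C^n$ with support in $\bar\Om$ has a $G^s$ primitive with support in $\bar\Om$.
\end{thm}

\begin{thm}\label{t:L2}
Let $\varphi$ be real and smooth near a closed ball $\bar B\subset\C^n$, with complex Hessian of index less than $q$. Take norms and adjoints in $L^2(e^{-2\tau\varphi})$. For every $\epsilon>0$ there is $C_\epsilon$ such that
\[
\|f\|\le C_\epsilon\, e^{\tau^\epsilon}\big(\|\dbar f\|+\|\dbar^*f\|\big)
\]
for all $\tau\ge1$, all $k\ge q$, and all smooth $(0,k)$-forms $f$ with compact support in $B$.
\end{thm}

\section{Definitions and Notation}\label{s:def}

\subsection{Gevrey classes}
A \emph{Gevrey norm} is $\sup_\alpha\sup|\p^\alpha f|/(H^{|\alpha|}\alpha!^s)$ for a constant $H$. The spaces $G^s(\bar\Om)$ and $G^s(M)$ are the inductive limits as $H\to\infty$. By \cite{Bru}, a jet on a compact set that satisfies Whitney's conditions with $G^s$ bounds is the jet of a $G^s$ function on $\C^n$. If a $G^s$ function is flat on a compact set, Taylor's formula shows that, for large $H$, its Gevrey norm on the $\delta$-neighborhood of that set is
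\begin{equation}\label{e:flat}
O\big(\exp(-b\,\delta^{-1/(s-1)})\big)\quad\text{for some }b>0.
\end{equation}

\subsection{Asymptotic conventions}
All data in the rest of this section and in Sections \ref{s:tools} and \ref{s:model} depend on a parameter $\tau$ that tends to infinity along a sequence. To avoid passing to subsequences, we take limits and inequalities along a free ultrafilter. An estimate proved for all sequences and ultrafilters holds for all large $\tau$. It also holds uniformly in the data, since we may choose the worst data for each $\tau$. We use this remark without further comment.

Constants $C$, and everything called bounded, are independent of $\tau$. A \emph{polynomial neighborhood} of a set is one that contains its $\tau^{-C}$-neighborhood. A quantity is \emph{moderate} if it is at most $\exp(\tau^\epsilon)$ for every $\epsilon>0$. It is \emph{negligible} if it is at most $\exp(-\tau^\gamma)$ for some $\gamma>0$. The letter $E$ denotes moderate quantities.

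A semialgebraic set or map has \emph{bounded complexity} if it is defined by boundedly many polynomials of bounded degree. We use Sard's theorem for such maps and the following standard facts about such sets \cite{BPR,YC,He}. Their projections have bounded complexity. Finitely many compact ones have a common triangulation of bounded complexity, smooth on the open simplices. A $j$-dimensional one has $j$-volume at most $CR^j$ in a ball of radius $R$. Stokes' theorem holds on them. Finally, one of real dimension less than $d$ in $\C^d$ lies in the zero set of a nonzero holomorphic polynomial of bounded degree.

\begin{lemma}\label{l:harnack}
If $u$ is holomorphic, zero-free and semialgebraic of bounded complexity on $B(a,\delta)$, then $C^{-1}|u(a)|\le|u|\le C|u(a)|$ on $B(a,\delta/2)$.
\end{lemma}
\begin{proof}
On each radius $\Rre u$ changes sign boundedly many times, so $\Imm\log(u/u(a))$ is bounded. Apply the Borel--Carath\'eodory inequality.
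\end{proof}

For a nonzero polynomial $F$, let $F^\sharp$ be the product of the leading coefficient, the lowest nonzero coefficient and the discriminant of its square-free part, all with respect to the last variable. Put $F^\sharp=F$ if that variable does not occur. On a ball where $F^\sharp\ne0$, the roots of $F$ are holomorphic and everywhere distinct, and each is zero-free or identically zero. Thus Lemma \ref{l:harnack} controls the roots and their differences.

\subsection{The model complex}
On $\C^m_z\times\C^N_\theta$ consider forms in $d\bar z,d\theta,d\bar\theta$ with the differential $D=\dbar_z+d_\theta$. We call $z$ the holomorphic variables and $\theta$ the de Rham variables.

\begin{defn}
A weight $G$ on $\C^{m+N}$ is \emph{admissible} if it is real, $C^3$ and semialgebraic of bounded complexity, $|G|+|\nabla G|\le(\tau+|z|+|\theta|)^C$, and its complex Hessian has index less than $q$ everywhere.
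\end{defn}

Put $|f|_Y=\sup_Y|f|e^{-G}$. We write $Y\Subset Y'$ for concentric closed polydiscs in $B(0,\tau^C)$ such that $Y'$ is a polynomial neighborhood of $Y$.

\begin{thm}\label{t:model}
Let $G$ be admissible, $Y\Subset Y'$, and $k\ge q+N$. Every smooth $D$-closed $k$-form $f$ on $Y'$ has a smooth primitive $u$ on $Y$ with $|u|_Y\le E|f|_{Y'}$.
\end{thm}

We often regularize. Let $S$ be convolution with a product of radial bump functions of integral one, one for each complex variable, supported at scale $\mu$. Taking the tensor product of the one-variable homotopies gives
\begin{equation}\label{e:smooth}
I=S+DK+KD,
\end{equation}
where $K$ is convolution with measures of mass $O(\mu)$ supported at scale $\mu$. If $\mu=\tau^{-C}$ with $C$ large, $G$ is essentially constant at that scale. If $Du=f$, then also $D(Su+Kf)=f$. So when $f$ and each of its derivatives are moderate, the same can be arranged for the primitive. Applied to Taylor coefficients, Theorem \ref{t:model} extends to forms that depend holomorphically on additional parameters on which $G$ does not depend.

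\section{Morse Theory and Laplace Transforms}\label{s:tools}

\subsection{A quantitative Morse lemma}

\begin{lemma}\label{l:morse}
Let $g\in C^3(\R^d)$ and the compact sets $U^0\subset\dots\subset U^4$ be semialgebraic of bounded complexity. Suppose that each $U^{j+1}$ is a polynomial neighborhood of $U^j$, and that $|x|+|g|+|\nabla g|\le\tau^C$ on $U^4$. Let $T\in[20,\tau]$ be an integer. Assume:
\begin{enumerate}[(a)]
\item the critical points of $g$ in $U^4$ are interior to $U^0$, nondegenerate, and of index less than $\kappa$;
\item there is a $C^1$ vector field $V$, with $Vg<0$ off the critical points, such that $g$ drops by more than $2T$ on every orbit segment from $U^j$ to the boundary of $U^{j+1}$.
\end{enumerate}
Then there is a linear operator $H$ on smooth forms of degree at least $\kappa$ such that, in the sup norms with weight $e^{-g}$,
\[
|Hf|_{U^0}\le\tau^C|f|_{U^4},\qquad |f-dHf|_{U^0}\le\tau^C\big(|df|_{U^4}+e^{-T}|f|_{U^4}\big).
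\]
\end{lemma}

\begin{proof}
Write $U^j_a=U^j\cap\{g\le a\}$. Fix $j\in\{1,3\}$ and $a<b\le a+T+4$.

\emph{A deformation.} In Morse coordinates near a critical point, $g=\text{const}-|x'|^2+|x''|^2$. The map $(x',x'')\mapsto(x',\chi x'')$, with $0\le\chi\le1$ equal to $0$ near the point and $1$ outside a small neighborhood, collapses an open set onto a disc of dimension less than $\kappa$. Let $\Phi$ consist of these collapses followed by the time-one flow of $V$, slowed to a stop between the levels $a$ and $a-1$. The map $\Phi$ is Lipschitz, and it is homotopic to the identity through maps that do not increase $g$. By (b), its iterates and their homotopies keep $U^j_b$ inside $U^{j+1}_b$. By compactness, $\Phi$ lowers $g$ by a definite amount at points with $g\ge a$ outside the collapsed open sets. Hence some iterate maps $U^j_b$ into the union of $U^{j+1}_a$ and a compact set of $\kappa$-dimensional measure zero.

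Triangulate $U^{j+1}_b$ compatibly with $U^{j+1}_a,U^j_b,U^j_a$. After radial projections, we have a homotopy of maps $(U^j_b,U^j_a)\to(U^{j+1}_b,U^{j+1}_a)$ from the inclusion to a map into the union of $U^{j+1}_a$ and the $(\kappa-1)$-skeleton. By simplicial approximation there is a piecewise linear homotopy with the same properties. Only finitely many combinatorial types occur, and we fix one such homotopy for each. This gives a semialgebraic homotopy of \emph{bounded complexity}.

\emph{An unweighted formula.} The graph of this homotopy has volume at most $\tau^C$. Integrating over it, using Stokes' theorem, and regularizing as in \eqref{e:smooth}, we get
\[
f=dH_{a,b}f+H_{a,b}df+R_{a,b}f\quad\text{on }U^{j-1}_{b-1/2}.
\]
Here $|H_{a,b}f|\le\tau^C\sup_{U^{j+1}_b}|f|$. Since $f$ pulls back to zero on the skeleton, $|R_{a,b}f|\le\tau^C\sup_{U^{j+1}_a}|f|$. If $f=0$ on $U^{j+1}_a$, then $H_{a,b}f=0$ where $g\le a-1/2$.

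\emph{Inserting the weight.} For $t\in\mathbb Z$ choose a smooth $\chi_t$ equal to $0$ for $g\le t-1$ and $1$ for $g\ge t$, with $|d\chi_t|\le\tau^C$. Normalize $|f|_{U^4}=1$ and put $\omega=|df|_{U^4}+e^{-T}$. With $j=3$ and $H_t=H_{t-T,t+2}$, set
\[
u'=\sum_t(\chi_t-\chi_{t+1})H_tf,\qquad f_t=d\chi_t\wedge(H_{t-1}f-H_tf).
\]
Then $|f-du'-\sum f_t|_{U^2}\le\tau^C\omega$. The form $f_t$ is supported in $t-1\le g\le t$, and $|f_t|\le\tau^Ce^t$, $|df_t|\le\tau^Ce^t\omega$. With $j=1$, set $u_t=(1-\chi_{t+T})H_{t-2,t+T+2}f_t$. This vanishes for $g\le t-3$, and
\[
f_t-du_t=(1-\chi_{t+T})H_{t-2,t+T+2}\,df_t+d\chi_{t+T}\wedge H_{t-2,t+T+2}f_t
\]
has weighted norm at most $\tau^C\omega$ on $U^0$. At most $\tau^C$ values of $t$ occur, so $Hf=u'+\sum u_t$ works.
\end{proof}

\subsection{Barriers}\label{ss:barrier}
Let $G$ be admissible and $Y\Subset Y'$. Let $\beta=\tau^{p^2}\sum_i(|x_i-c_i|^2-r_i^2)_+^p$, where $x=(z,\theta)$ and $\{|x_i-c_i|\le r_i\}$ is the polydisc halfway between $Y$ and $Y'$. For a large integer $p$, there is a cutoff $\chi$ supported in $Y'$ and equal to $1$ on $\{\beta\le\tau\}$, with $|\nabla\chi|\le\tau^C$. Let $G'$ be the sum of $G+\beta$ and a real linear function of $\theta$ that is $O(1)$ on $Y'$. By Sard's theorem we may assume that $0$ is a regular value of $d_\theta G'$.

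The weight $G'$ is admissible, and for $p$ large $|d_\theta G'|\ge1$ when $|\theta|\ge(\tau+|z|)^C$. If $f$ is closed and $|f|_{Y'}\le\tau^C$, then $|D(\chi f)|e^{-G'}\le\tau^Ce^{-\tau}$.

The set $\Sigma=\{d_\theta G'=0\}$ is a manifold of real dimension $2m$. The map $(z,\theta)\mapsto(z,\xi)$, $\xi=2\p_zG'$, immerses it in $\C^{2m}$. We call the image $\Lambda$, and tangent vectors to $\Lambda$ are images of tangent vectors to $\Sigma$. Since $\Rre(\xi\cdot dz)=dG'$ on $\Sigma$, the form $\Rre\sum d\xi_j\wedge dz_j$ vanishes on $\Lambda$.

\subsection{Chains and frames}\label{ss:chain}
The Weyl algebra, generated by $z_j$ and $\p_j=\p/\p z_j$, acts on forms and commutes with $D$.

A \emph{step} consists of an index $j$ and a holomorphic polynomial $h(z)$ of bounded degree with coefficients at most $\tau^C$. It creates a variable $\zeta$ and adds $\Rre(h(z)-z_j\zeta)$ to the weight. The variable $z_j$ is retired to the de Rham variables, and $\zeta$ takes its place. With $h_i=\p h/\p z_i$, we attach to the step the new canonical coordinates
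\begin{equation}\label{e:step}
(z_j',\xi_j')=(\xi_j+h_j,\,-z_j),\qquad (z_i',\xi_i')=(z_i,\,\xi_i+h_i)\quad(i\ne j).
\end{equation}
The same formulas, with $\p_i$ for $\xi_i$, give new generators of the Weyl algebra. The new critical equation is $\zeta=\xi_j+h_j$. Thus the new critical manifold is a graph over $\Sigma$, and its image is $\Lambda$ written in the coordinates \eqref{e:step}.

A \emph{chain} is a bounded number $\nu$ of successive steps. It creates variables $\zeta_1,\dots,\zeta_\nu$, retires variables $y_1,\dots,y_\nu$, and adds $\Rre\psi$ to the weight, with $\psi$ a holomorphic polynomial. The weights $\hat G=G+\Rre\psi$ and $\hat G'=G'+\Rre\psi$ are admissible. Let $\hat D$ be the new differential. If $Df=0$, then
\[
\hat f=e^\psi f\wedge dy,\qquad dy=dy_1\wedge\dots\wedge dy_\nu,
\]
satisfies $\hat D\hat f=0$. Let $P_i$ be the operator corresponding to the position variable $\zeta_i$ created in step $i$. Put $P^\alpha=P_\nu^{\alpha_\nu}\cdots P_1^{\alpha_1}$ and $\nabla_i=\p/\p y_i+\p\psi/\p y_i$.

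\begin{lemma}\label{l:chain}
\begin{enumerate}[(a)]
\item On polynomials in $\zeta_1,\dots,\zeta_\nu$ whose coefficients are forms in the original variables, the map $\ev(\zeta^\alpha g)=P^\alpha g$ commutes with $D$ and annihilates the range of each $\nabla_i$.
\item Let $\mathbf y$ denote all the variables of $\hat G'$, and $z$ the holomorphic ones. If $|z|+|\xi|\le\tau^C$ and $|\nabla_{\mathbf y}(\hat G'-\Rre\xi\cdot z)|\le1$, then $|\mathbf y|\le\tau^{C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For one step, $\nabla_1=P_1-\zeta$, so $\ev\nabla_1=0$. Since $[P_1^l,z_j]=lP_1^{l-1}$, the map $\ev$ intertwines $\zeta$, $\p_\zeta-z_j$, $z_i$ and $\p_i+h_i$ ($i\neq j$) with the new generators. Iterate.

(b) The derivative $\p\psi/\p\zeta_i$ equals $-y_i$ plus a polynomial in variables that are holomorphic after step $i$ or are created later. So we can bound $y_\nu,\dots,y_1$ in turn. The barrier then bounds $\theta$.
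\end{proof}

A \emph{frame} $X=(X_1,\dots,X_{2m})$ consists of the generators at the end of a chain, listed in conjugate pairs and multiplied by constants of modulus between $\tau^{-C}$ and $\tau^C$. Its entries are called \emph{coordinates}. Its \emph{symbols} $x_i$ are the corresponding functions on $\C^{2m}$. We write
\[
[X_{2j},X_{2j-1}]=\{x_{2j},x_{2j-1}\}=\hbar_j,\qquad \hbar(X)=\prod_j|\hbar_j|.
\]
Steps with $\deg h\le2$ generate the affine symplectic group, with polynomial bounds by Gaussian elimination. Thus an affine map that keeps the brackets in this form, and is bounded by $\tau^C$ together with its inverse, takes frames to frames. So does an \emph{elementary map}
\begin{equation}\label{e:elem}
X_i\mapsto X_i+\{l,x_i\}\,h'(l(X)),
\end{equation}
where $l$ is a fixed linear form and $h$ is a polynomial in one variable with the bounds above. To see this, make $l$ a position variable. In both cases the symbols transform by the same formula as the operators.

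\section{The Proof of Theorem \ref{t:model}}\label{s:model}

We use induction on $m$, for all $N$ at once. For fixed $m$ and $N$ we use descending induction on $k$. It suffices to prove the following for every $0<c<1$ and every pair $Y\Subset Y'$:
\begin{equation}\label{e:weak}
\text{if $Df=0$ and $|f|_{Y'}\le1$, there is $u$ with $|u|_Y\le e^{\tau^c}$ and $|f-Du|_Y<1/2$.}
\end{equation}
Indeed, we can iterate \eqref{e:weak} through $\tau^C$ intermediate polydiscs. For $C$ large the remainder is so small that the unweighted Dolbeault and Poincar\'e lemmas give it a primitive of weighted norm at most $1$.

On $\C^d$, a real subspace of dimension $d+q$ contains a complex subspace of dimension $q$. Hence
\begin{equation}\label{e:index}
\text{the real Hessian of an admissible weight on $\C^d$ has index less than $d+q$.}
\end{equation}
If $m=0$, then \eqref{e:weak} follows from Lemma \ref{l:morse} applied to $\chi f$. Take $g=G'$, $V=-\nabla g$, $\kappa=N+q$, $T=\lfloor\tau\rfloor$, and let the $U^j$ be balls of radius $(j+1)\tau^C$. From now on $m\ge1$, and we suppose that \eqref{e:weak} fails for some $c$ and $f_0$.

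\subsection{A norm on the Weyl algebra}
Put $\ve=\exp(-\tau^c)$. For $A=\sum a_{\alpha\beta}\p^\beta z^\alpha$ of degree at most $\tau$, let $|A|=\sum|a_{\alpha\beta}|\tau^{C_0(|\alpha|+|\beta|)}$, with $C_0$ large. Then $|AB|\le2|A||B|$.

The Hahn--Banach theorem gives a functional $v$ with $|v(f_0)|\ge1$, $|v(f)|\le2|f|_Y$ and $|v(Du)|\le\ve|u|_Y$. Replace $v$ by $v\circ S$, where $S$ has a $G^2$ kernel at scale $\tau^{-C}$. On a slightly larger polydisc $Y_0$ we get
\begin{equation}\label{e:v}
|v(f_0)|\ge\tfrac12,\qquad |v(Af)|\le\tau^C|A||f|_{Y_0},\qquad |v(ADu)|\le\ve\tau^C|A||u|_{Y_0}.
\end{equation}
For a polydisc $Z$ between $Y_0$ and $Y'$, define
\[
\|A\|_Z=\sup\{|v(Af)|:Df=0,\ |f|_Z\le1\}+\ve^{1/2}|A|.
\]
These are norms on a space of real dimension $d\le\tau^C$. Their unit balls increase with $Z$, and the volumes vary by a factor of at most $e^{d\tau}$. Among $\lceil d\tau\rceil+1$ equally spaced polydiscs there are therefore consecutive ones $Y_1\Subset Y_2$ with volume ratio at most $e$. Call the two unit balls $B_1\subset B_2$. If $A\in B_2$, then $B_2$ contains at least $\|A\|_{Y_1}/d$ translates of $(1-1/d)B_1$ with disjoint interiors, centered on the segment from $-A/d$ to $A/d$. It follows that $\|A\|_{Y_1}\le\tau^C\|A\|_{Y_2}$ for all $A$.

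Write $\|A\|=\|A\|_{Y_2}$. By \eqref{e:smooth} and \eqref{e:v}, $\|Az_j\|+\|A\p_j\|\le\tau^C\|A\|_{Y_1}$. Hence
\begin{equation}\label{e:crude}
\|1\|\ge\tfrac12,\qquad\|AB\|\le\tau^{C\deg B}|B|\,\|A\|.
\end{equation}
Let $Y_*$ lie halfway between $Y_1$ and $Y_2$. Fix $G'$, $\chi$ and $\Lambda$ as in Section \ref{ss:barrier}, for the pair $Y_1\Subset Y_*$.

\begin{defn}
Let $0<\lambda\le c$. We call $AB$ a \emph{$\lambda$-descendant} of $A$ if, for some $\gamma<\lambda$,
\[
\deg B\le\tau^\gamma,\qquad |B|\le e^{\tau^\gamma},\qquad \|AB\|\ge e^{-\tau^\gamma}\|A\|.
\]
This relation is transitive. The $c$-descendants of $1$ are called \emph{visible}.
\end{defn}

\subsection{Division}
Fix a chain and a polydisc $\Delta=\{|\zeta_i|\le R_i\}$ with $\tau^{-C}\le R_i\le\tau^C$. Call $\Delta$ \emph{acyclic} if the following holds. For each closed $k$-form $f$ on $Y_*$, every derivative of which is $O(\tau^Ce^G)$, we have $\hat f=\hat Du+f'$ on a polynomial neighborhood of $Y_1\times\Delta$, with $u$ moderate and $f'$ negligible for the weight $\hat G$.

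\begin{lemma}\label{l:div}
Let $\Delta$ be acyclic and $A$ visible. If $\gamma>0$ is sufficiently small and $L=\lceil\tau^\gamma\rceil$, it is impossible that
\begin{equation}\label{e:nil}
\|AP^\alpha\|\le e^{o(L)}2^{-|\alpha|}R^\alpha\|A\|\quad\text{for all }|\alpha|\le2L.
\end{equation}
\end{lemma}
\begin{proof}
We have $\ve^{1/2}|A|=o(\|A\|)$. Regularizing a nearly extremal form, we find $f$ as above with $|v(Af)|\ge\|A\|/4$. By \eqref{e:smooth} we may assume that all derivatives of $u$ and of $f'/\omega$ are moderate, for some negligible $\omega$.

Conjugation by $e^\psi$ turns the weight into $G$ and the differential into $D+\dbar_\zeta+\sum dy_i\wedge\nabla_i$. Consider the complex of forms, on polynomial neighborhoods of $Y_1\times\Delta$, all of whose derivatives are moderate. As $G$ is independent of $\zeta$, the Dolbeault lemma shows that its cohomology is computed by the subcomplex of forms that are holomorphic in $\zeta$ and contain no $d\bar\zeta$. By the induction on $k$, that subcomplex is $D$-exact in $D$-degrees above $k$. So we may pass further to the subcomplex whose terms have $D$-degree less than $k$, or have $D$-degree $k$ and are $D$-closed. Its top degree is $k+\nu$, the degree of $\hat f$. Representing $f'/\omega$ in this subcomplex, and then using the exactness of $\hat f-f'$, we obtain
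\[
f=\omega g_0+\sum_{i=1}^\nu\nabla_ig_i+Du_0 .
\]
Here $u_0$ and the $g_i$ are moderate and holomorphic in $\zeta$, and the $g_i$ are $D$-closed $k$-forms.

Truncate their Taylor series at degree $L$. The identity acquires an error that is a polynomial in $\zeta$ with terms of degrees $L$ to $L+C$. Its coefficients are closed and have norms at most $ER^{-\alpha}$. Apply $\ev$, then $A$, then $v$. By Lemma \ref{l:chain}(a), \eqref{e:v} and \eqref{e:nil},
\[
\|A\|/4\le Ee^{o(L)}(2^{-L}+\omega)\|A\|+\ve E\tau^{CL}|A|.
\]
For small $\gamma$ the right side is $o(\|A\|)$.
\end{proof}

\begin{lemma}\label{l:convex}
Let $P$ be a coordinate and $A$ visible. Then $\|A\|\le E\|AP\|$. Moreover, if $\tau^{-C}\le r\le\tau^C$ and $0\le j\le L\le\tau^\gamma$ with $\gamma<c$, then
\begin{equation}\label{e:convex}
r^{-j}\|AP^j\|\le E\big(\|A\|+r^{-L}\|AP^L\|\big).
\end{equation}
\end{lemma}
\begin{proof}
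After adding one or two steps and rescaling, $P=P_\nu$ for some chain. For $i<\nu$, take $R_i=\tau^C$ larger than twice the norm of right multiplication by $P_i$. Take $R_\nu=\tau^{-C'}$ so small that $\hat G$ is essentially independent of $\zeta_\nu$ for $|\zeta_\nu|\le4R_\nu$. The Taylor coefficients of $\hat f$ in $\zeta_\nu$ are closed forms of degree $k+\nu$ in a model complex with $m-1$ holomorphic and $N+\nu$ de Rham variables. By the induction on $m$, the polydisc $\Delta$ is acyclic. If $\|AP\|/\|A\|$ were negligible, \eqref{e:crude} would give \eqref{e:nil} for all small exponents. This proves the first claim.

For the second, we may assume that $j<L$ and that the left side exceeds $\|A\|$. By averaging over $|a|=r$, some $A_a=\sum_{i<L}a^{-i}AP^i$ has $\|A_a\|\ge r^{-j}\|AP^j\|$. It is visible, and $A_a(P-a)=a(a^{-L}AP^L-A)$. Apply the first claim to the coordinate $P-a$.
\end{proof}

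\subsection{Localization}
Let $P$ be a coordinate, $A$ visible, $\tau^{-C}\le r\le\tau^C$ and $0<\lambda<c$. We write
\[
P\prec_\lambda r\ \text{ on }A\qquad\text{if}\qquad\|AP^L\|\le e^{o(L)}r^L\|A\|\ \text{ for }L=\lceil\tau^\lambda\rceil,
\]
and we call $\lambda$ the \emph{level}. For a frame, the notation applies to each entry. By \eqref{e:convex}, this relation implies
\begin{equation}\label{e:powers}
\|AP^j\|\le E\big((1+o(1))r\big)^j\|A\|,\qquad j\le L.
\end{equation}
In particular it persists at all lower positive levels.

Expressing $B$ in a frame that contains $P$ shows that $(\ad P)^{j+1}B=0$ for $j=C\deg B$. The binomial formula then gives, for $j\le L\le\tau$,
\begin{equation}\label{e:comm}
BP^L=P^{L-j}B',\qquad P^LB=B''P^{L-j},
\end{equation}
where $B',B''$ have degree at most $C\deg B$ and $|B'|,|B''|\le\tau^{C\deg B}|B|$.

\begin{lemma}\label{l:calc}
\begin{enumerate}[(a)]
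\item The relation $P\prec_\lambda r$ passes from $A$ to its $\lambda$-descendants.
\item Let $X\prec_\lambda1$ on $A$, $0<\lambda'<\lambda$ and $L=\lceil\tau^{\lambda'}\rceil$. If $W$ is a product of boundedly many powers $X_i^j$ with $j\le CL$, then $\|AW\|\le e^{o(L)}\|A\|$.
\item In the situation of (b), $L\hbar_j\to0$ for every $j$.
\item In the situation of (b), let a coordinate $Q$ be a noncommutative polynomial of bounded degree in $X$, with the moduli of its coefficients summing to at most $r$. Then $Q\prec_{\lambda'}r$ on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{e:comm}, \eqref{e:powers} and \eqref{e:crude}.

For (b), fix $\lambda'<\gamma<\lambda$ and multiply by one power at a time. If a partial product has norm below $e^{-\tau^\gamma}\|A\|$, then \eqref{e:crude} finishes the proof. Otherwise it is a $\lambda$-descendant, and (a) and \eqref{e:powers} apply to it.

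Part (c) is the uncertainty principle. We have $(\ad X_{2j})^LX_{2j-1}^L=L!\,\hbar_j^L$, so (b) gives $L!|\hbar_j|^L\le2^Le^{o(L)}$. Thus $|\hbar_j|\le C/L$. Apply this with a slightly larger $\lambda'$.

For (d), expand $Q^L$ into words of length at most $CL$. Reordering a word into ordered monomials gives coefficients of total size at most $\exp(CL^2\max|\hbar_j|)=e^{o(L)}$. Now use (b).
\end{proof}

The next two lemmas are the two ways to localize. The first works for every coordinate but lowers the level by a definite amount. The second costs an arbitrarily small amount.

\begin{lemma}\label{l:zoom}
Let $X\prec_\lambda1$ on $A$ and $0<6m\eta<\lambda$. There are a point $a\in\C^{2m}$ with $|a_i|\le6$ and a $\lambda$-descendant of $A$ on which $X-a\prec_{\lambda-6m\eta}\tau^{-\eta}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:calc}(a) it is enough to treat one entry $P$, with a loss of $3\eta$ in the level. Let $L=\lceil\tau^{\lambda-\eta/2}\rceil$ and $A(t)=\sum_{j\le100L}t^jAP^j/j!$. By \eqref{e:powers}, $\|A(t)\|\le Ee^{2|t|}\|A\|$. So $\|A(t)\|e^{-|t|^2/L}$ attains its maximum at some $|t_0|\le3L$. We have $\|A(t_0)\|\ge\|A\|$, and $A(t_0)$ is a $\lambda$-descendant. With $a=2\bar t_0/L$,
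\[
\|e^{-at}A(t_0+t)\|\le e^{|t|^2/L}\|A(t_0)\|.
\]
Let $l=\lceil\tau^{\lambda-3\eta}\rceil$. Cauchy's estimate on $|t|=\sqrt{lL}$ gives
\[
\|(\p_t-a)^lA(t_0)\|\le\big(e\sqrt{l/L}\big)^l\|A(t_0)\|\le\tau^{-\eta l}\|A(t_0)\|.
\]
Now $\p_tA(t)-A(t)P$ consists of one term, of degree $100L$ in $t$. Hence $(\p_t-a)^lA(t_0)$ differs from $A(t_0)(P-a)^l$ by at most $\tau^{Cl}e^{-L}\|A\|$ in norm, which is smaller than $\tau^{-\eta l}\|A\|$.
\end{proof}

\begin{lemma}\label{l:polar}
Suppose that $P\prec_\lambda r$ fails on $A$. Put $A'=AP^L$ with $L=\lceil\tau^\lambda\rceil$. Then $A'$ is a $\lambda''$-descendant of $A$ for every $\lambda''\in(\lambda,c]$. On no $\lambda$-descendant of $A'$ does $P\prec r/4$ hold at a positive level.
\end{lemma}
\begin{proof}
We have $\|A'\|\ge r^L\|A\|$, which gives the first claim. Let $A''=A'B$ be a $\lambda$-descendant. By \eqref{e:comm}, $A''=A_0P^{L-j}$, where $j\log\tau=o(L)$, $A_0$ is visible, and $\|A_0\|\le e^{o(L)}r^{-L}\|A''\|$. Suppose $P\prec_{\lambda'}r/4$ on $A''$, and let $L'=\lceil\tau^{\lambda'}\rceil$. Apply \eqref{e:convex} to $A_0$ with radius $r/2$ and exponents $L-j$ and $L-j+L'$. We get
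\[
\|A''\|\le E\big(e^{o(L)}2^{-L}+e^{o(L')}2^{-L'}\big)\|A''\|,
\]
which is absurd.
\end{proof}

\subsection{Boxes in which localization is impossible}
Put $C_*=4m+12$.

\begin{prop}\label{p:good}
Let $(Z,\Xi)$ be the generators at the end of a chain, with symbols $(z,\xi)$. Let $\tau^\gamma\le\ell_j\le\tau^C$ with $0<\gamma<1$, and put $|z|_*=\max|z_j|/\ell_j$. Suppose that the points of $\Lambda$ in the box $|z|_*,|\xi|_*\le C_*$, and the tangent vectors there, satisfy
\begin{equation}\label{e:good}
|\xi+\bar z|_*\le1,\qquad|\dot\xi+\bar{\dot z}|_*\le\tfrac12|\dot z|_* .
\end{equation}
Then the frame $(Z_j/\ell_j,\Xi_j/\ell_j)$ is not $\prec1$ on any visible element at any positive level.
\end{prop}
\begin{proof}
Add $2m$ steps with $h=0$, running twice through the indices. They create variables $\zeta$ and then $w$, with operators $\Xi_j$ and $-Z_j$. Let $\nu$ be the length of the longer chain. Give $\zeta_j$ and $w_j$ the radius $2\ell_j$, and give the earlier variables large radii as in Lemma \ref{l:convex}. By Lemmas \ref{l:div} and \ref{l:calc}(b), it suffices to show that this $\Delta$ is acyclic.

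With the barrier included, the weight is
\[
g_w(\mathbf y,\zeta)=\hat G'(\mathbf y)-\Rre\zeta\cdot(z+w),
\]
where $\hat G'$ belongs to the shorter chain. We check the hypotheses of Lemma \ref{l:morse} for fixed $w$ with $|w|_*\le3$, in the region $|\zeta|_*\le C_*$.

At a critical point, $z=-w$ and $(z,\zeta)\in\Lambda$. Hence $|\zeta|_*\le4$, and $|\mathbf y|\le\tau^{C}$ by Lemma \ref{l:chain}(b). A null vector of the Hessian would give a nonzero tangent vector to $\Lambda$ with $\dot z=0$, which \eqref{e:good} excludes. So the critical value is locally a function of $w$, and its Hessian is $\Rre\dot\xi\cdot\dot z$. The associated symmetric operator $\dot z\mapsto\bar{\dot\xi}$ is within $1/2$ of $-I$ in an operator norm. It is therefore negative definite. Thus the index of the Hessian of $g$ in all variables exceeds that of $g_w$ by $2m$. By \eqref{e:index}, the index of $g_w$ is less than $\kappa=k+\nu-m$.

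Next we choose descent directions. Where $|z_j+w_j|\ge\ell_j$ for some $j$, move $\zeta_j$ alone. This lowers $g_w$ at a rate of at least $\tau^{2\gamma}|\dot\zeta|_*$. Elsewhere $|z|_*\le4$. There $\nabla_{\mathbf y}g_w\ne0$ if $|\zeta|_*\ge6$, by \eqref{e:good}, and $|\nabla_{\mathbf y}g_w|\ge1$ if $|\mathbf y|\ge\tau^C$, by Lemma \ref{l:chain}(b). At such points move $\mathbf y$ alone, against this gradient. At the remaining points use $-\nabla g_w$. A partition of unity gives a field $V$, with $Vg_w<0$ off the critical points, such that
\[
\tau^{2\gamma}|V\zeta|_*\le-2Vg_w\ \text{ if }|\zeta|_*\ge7,\qquad |V\mathbf y|\le-2Vg_w\ \text{ if }|\mathbf y|\ge2\tau^C.
\]
For large $C$, Lemma \ref{l:morse} therefore applies, with $T=\lfloor\tau^\gamma\rfloor$, to any five consecutive sets among
\[
U^j=\{|\zeta|_*\le7+j,\ |\mathbf y|\le(j+2)\tau^C\},\qquad0\le j\le4m+4.
\]
On a $w$-ball of radius $\tau^{-C'}$, $g_w$ varies by at most $1$, so one operator serves for the whole ball. Patch these operators with a partition of unity in $w$. The resulting operator $H$ obeys the estimates of the lemma, also after any fixed number of $w$-derivatives.

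The form $F=e^\psi\chi f\wedge dy$ has weighted norm at most $\tau^C$, and $\hat DF$ is negligible. The same holds for their $w$-derivatives. Let $F_i$ be the part of $F$ with $i$ factors $d\bar w$. Its de Rham degree is at least $\kappa$. If $F_0,\dots,F_{i-1}$ are negligible, then so is the de Rham differential of $F_i$. Subtracting $\hat DHF_i$, with the usual sign convention, makes $F_i$ negligible and does not change the earlier parts. After $m+1$ such corrections the whole form is negligible on $U^0$. Near $Y_1$ we have $\chi=1$ and $G'=G+O(1)$, so $\Delta$ is acyclic.
\end{proof}

\subsection{Avoiding a complex hypersurface}
Let $\Gamma\ge100$ and $\eta>0$ be constants. Put $\eta_i=\Gamma^i\eta$ and $\delta_i=\tau^{-\eta_i}$. It is essential that the exponents in the next proposition do not depend on the degree of $F$.

\begin{prop}\label{p:dich}
Let $X\prec_\lambda1$ on a visible element, with $\lambda>300m\eta_{2m}$. Let $F\ne0$ be a polynomial of bounded degree in the symbols of $X$. Then one of the following holds.
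\begin{enumerate}[(i)]
\item For some $1\le i\le2m$ there is a frame $\tilde X$ with $\hbar(\tilde X)\ge\tau^{\eta_i/2}\hbar(X)$ that is $\prec1$ on a visible element at level $\lambda-300m\eta_{i-1}$.
\item There is a point $a$, with $|a|\le C$, such that $F$ has no zeros in $B(a,\delta_{2m})$ and $X-a\prec\delta_{2m}^{20}$ on a visible element at a positive level.
\end{enumerate}
\end{prop}
\begin{proof}
Order the pairs so that $|\hbar_1|\le\dots\le|\hbar_m|$. As in a cylindrical decomposition, put $F_{2m}=F$ and $F_{i-1}=F_i^\sharp$, so that $F_i$ depends on $x_1,\dots,x_i$. Suppose (i) fails. We show by induction on $i$ that there is a bounded $a$ such that $F_i$ has no zeros in $B(a,\delta_i)$ and $X-a\prec\delta_i^{20}$ on a visible element at level $\lambda-250m\eta_i$. For $i=0$ this is Lemma \ref{l:zoom}.

Assume the claim for $i-1$, and put $\delta=\delta_{i-1}$ and $r=\delta_i^{1/2}$. By Lemma \ref{l:harnack}, on $B(a,\delta/2)$ each root $b(x_1,\dots,x_{i-1})$ of $F_i$ is either bounded or everywhere larger than $|a|+2$ in modulus. We may ignore roots of the second kind. For a root of the first kind, put $p=x_i-b$. On $B(a,\delta/4)$ we have $|\nabla p|\le C/\delta$ and $|\nabla^2p|\le C/\delta^2$.

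\emph{Straightening a root.} Let $x_i$ belong to the $j$-th pair, with conjugate $x_{i^*}$. Translate $a$ to the origin, and let $l_0$ be the linear part of $p$. Replace $x_i$ by $l_0$, and replace each $x_\mu$ in an earlier pair by
\[
x_\mu-\frac{\{l_0,x_\mu\}}{\{l_0,x_{i^*}\}}\,x_{i^*}.
\]
This map preserves brackets. Because of the ordering of the $\hbar$'s, it has norm at most $C/\delta$, and its inverse has norm at most $C/\delta^2$. Divide all the new coordinates by $\delta^{18}$ and call them $x'$, with brackets $\hbar'_\mu$. Then
\[
p=p(a)+\delta^{18}\big(x_i'+e(x')\big),
\]
where $e$ depends only on the first $j$ pairs and $|e|\le C\delta^{10}$ for $|x'|\le1/\delta$. Up to an error $O(\delta^\Gamma)$ on bounded sets, $e$ is a polynomial of bounded degree with coefficients $O(\epsilon)$, where $\epsilon=\delta$.

Choose a polynomial $H$ in the first $j$ pairs, with coefficients $O(\epsilon)$, such that $\{H,x_i'\}=\hbar_j'e$. Write $H$ as a combination of powers of fixed linear forms, and apply the elementary maps \eqref{e:elem} given by the terms of $H/\hbar_j'$. By the ordering, each differs from the identity by a polynomial with coefficients $O(\epsilon)$. Their composition sends $x_i'$ to $x_i'+e+O(\epsilon^2)$. So in the new coordinates $p$ has the same form, with $\epsilon^2$ in place of $\epsilon$. After boundedly many repetitions we have a frame $X'$ such that the coordinate
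\[
P=p(a)+\delta^{18}X_i'
\]
has symbol $p+o(r)$ on $B(a,C\delta^{20})$. By Lemma \ref{l:calc}(d), $X'\prec C$, with an arbitrarily small loss of level.

\emph{Moving away from the roots.} Treat the roots in turn, at decreasing levels that are arbitrarily close to the present one. Suppose that $P\prec r$ on the current element for some root. Take $X'/C$ and replace its $i$-th entry by $P/r$. This frame $\tilde X$ is $\prec1$ and has $\hbar(\tilde X)\ge\hbar(X)/r$, which gives (i). Hence $P\prec r$ fails each time, and we replace the current element by the element $A'$ of Lemma \ref{l:polar}.

After the last root, apply Lemma \ref{l:zoom} to $(X-a)/\delta^{20}$. At a cost of $120m\eta_i$ in the level, we get a descendant on which $X-a^*\prec\delta_i^{20}$, where $|a^*-a|\le C\delta^{20}$. Expand each straightening map about the image of $a^*$ and use Lemma \ref{l:calc}(d). If $|p(a^*)|\le r/5$ for some root, this gives $P\prec r/4$, contrary to Lemma \ref{l:polar}. So $|p(a^*)|>r/5$ for every root. Since $\delta_i/\delta=o(r)$, the polynomial $F_i$ has no zeros in $B(a^*,\delta_i)$.
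\end{proof}

\begin{prop}\label{p:F}
For every frame $X$ there is a polynomial $F\ne0$ of bounded degree for which alternative (ii) of Proposition \ref{p:dich} is impossible.
\end{prop}
\begin{proof}
As $\Lambda$ has real dimension at most $2m$, there are nonzero holomorphic polynomials $Q_j$ of bounded degree in $2m+1$ variables with $Q_j(x,\bar x_j)=0$ on $\Lambda$. Take $F=\prod_jQ_j^\sharp$. Suppose (ii) holds, and write $\delta=\delta_{2m}$.

If $\Lambda$ misses $B(a,\delta^{19})$, apply Proposition \ref{p:good} to the frame $(X-a)/\delta^{20}$, with $\ell_j=\delta^{20}|\hbar_j|^{-1/2}$. The lower bound for $\ell_j$ is Lemma \ref{l:calc}(c), and \eqref{e:good} is vacuous. This is a contradiction.

Otherwise, translate a point of $\Lambda\cap B(a,\delta^{19})$ to the origin, and let $B=B(0,\delta^{16})$. Split $\Lambda\cap B$ into boundedly many pieces, according to which root of each $Q_j$ equals $\bar x_j$. By Lemma \ref{l:harnack}, the roots that occur are bounded on $B(a,\delta/2)$. Two such roots of the same $Q_j$ differ by $O(\delta^{15})$ at $0$. By Lemma \ref{l:harnack} again, they differ by $O(\delta^{15})$ on $B(a,\delta/2)$. Their gradients on $B$ therefore agree with a single constant vector up to $O(\delta^{14})$. So there is a complex matrix $W$, with $|W|\le C/\delta$, such that $\bar x-Wx$ varies by $O(\delta^{30})$ on each piece, and
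\[
|\bar{\dot x}-W\dot x|\le C\delta^{14}|\dot x|
\]
for tangent vectors to $\Lambda\cap B$. The last inequality holds at interior points of the preimages of the pieces in $\Sigma$, and elsewhere by continuity.

Let $e_1,\dots,e_{2m}$ be a real orthonormal basis of a tangent plane at $0$. For $x=\sum u_ie_i$ with $u\in\C^{2m}$, we get $|\bar x-Wx|=2|\Imm u|+O(\delta^{14}|u|)$. Applying this to $u$ and $iu$ gives $|u|\le C|x|/\delta$. So $u$ is a complex linear coordinate system. Tangent vectors satisfy $|\Imm\dot u|=o(|\dot u|)$, and $\Imm u$ varies by $O(\delta^{29})$ on each piece.

The real part of the symplectic form vanishes on $\{\Imm u=0\}$, so the brackets $\{u_i,u_j\}$ are purely imaginary. Apply the symplectic Gram--Schmidt process, always starting with the largest remaining bracket. This is a real linear change that is bounded and has bounded inverse. After it, the only nonzero brackets are $\{u_{2j-1},u_{2j}\}=i\kappa_j$, with $\kappa_j>0$. The corresponding operators are $\prec C\delta^{18}$, by Lemma \ref{l:calc}(d).

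There are boundedly many pieces. Hence we can choose $t\in[\delta^{17},C\delta^{17}]$ so that on each piece either $|\Imm u|\le t/10$ throughout or $|\Imm u|>2mC_*t$ throughout. Set
\[
z_j=\frac{u_{2j-1}+iu_{2j}}{\sqrt{2\kappa_j}},\qquad\xi_j=-\frac{u_{2j-1}-iu_{2j}}{\sqrt{2\kappa_j}},\qquad\ell_j=\frac t{\sqrt{2\kappa_j}} .
\]
These are canonical coordinates. The box of Proposition \ref{p:good} lies in $B$ and meets only pieces of the first kind, so \eqref{e:good} holds. The normalized frame is $\prec1$, and Lemma \ref{l:calc}(c) again bounds $\ell_j$ from below. This contradicts Proposition \ref{p:good}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:model}]
By \eqref{e:crude}, the frame $X=\tau^{-C}(z,\p)$ is $\prec_{c/2}1$ on $A=1$. Write $\hbar(X)=\tau^{-C_1}$. Choose $\Gamma$ with $600mC_1/\Gamma<c/4$, and then $\eta$ with $300m\eta_{2m}<c/4$.

By Propositions \ref{p:dich} and \ref{p:F}, we can pass to a new frame by alternative (i) as long as the level is at least $c/4$. By Lemma \ref{l:calc}(c), every frame obtained has $\hbar\le1$. So the gains $\eta_i/2$ sum to at most $C_1$, and the losses of level sum to at most $600mC_1/\Gamma<c/4$. The process therefore never stops. But each gain is at least $\eta/2$, so it must stop after at most $2C_1/\eta$ rounds. This contradiction proves \eqref{e:weak}.
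\end{proof}

\section{The Basic Estimate}\label{s:basic}

Let $\Om$ satisfy (i) of Theorem \ref{t:dbar}. After a dilation, $\Om\subset B(0,1/2)$. Fix a smooth defining function $\rho$, and put $\Om^\sigma=\{\rho<\sigma\}$ for small $|\sigma|$. In this section $|f|_\psi$ is the supremum of $|f|e^{-\psi}$ over the stated domain of $f$.

\begin{prop}\label{p:basic}
There is $0<c\le1$, depending only on $\Om$, with the following property. Fix $0<a<1$ and $b>0$. Let $\delta$ be small, $t=b\delta^{-a}$, $\psi=t|z|^2$, $|\sigma|\le\delta$ and $k\ge q$. For every smooth $(0,k)$-form $f$ on $\Om^\sigma$ there is a smooth $u$ on $\Om^{\sigma-\delta/4}$ with
\begin{equation}\label{e:basic}
|u|_\psi\le e^t\big(|f|_\psi+|\dbar f|_\psi\big),\qquad|f-\dbar u|_\psi\le e^{-ct}|f|_\psi+e^t|\dbar f|_\psi .
\end{equation}
\end{prop}

Put $\tau=1/\delta$ and $r=\delta^{a/4}$. Let $Q(p,r)$ be the polydisc with center $p$ and radius $r$.

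\begin{lemma}\label{l:local}
There is $C_2$, depending only on $\Om$, such that the following holds. Let $\psi$ be admissible and plurisubharmonic, $|\sigma|\le2\delta$ and $k\ge q$. For every smooth $(0,k)$-form $f$ on $\Om^\sigma\cap Q(p,4r)$ there is $u$ on $\Om^{\sigma-C_2\delta r^2}\cap Q(p,2r)$ with
\[
|u|_\psi\le E\big(|f|_\psi+|\dbar f|_\psi\big),\qquad|f-\dbar u|_\psi\le E\big(e^{-\tau}|f|_\psi+|\dbar f|_\psi\big).
\]
\end{lemma}
\begin{proof}
Suppose first that $Q(p,4r)$ comes within $r$ of $b\Om$. Center unitary coordinates at a nearest boundary point, and write the boundary as the zero set of $\rho_0=\Imm z_n-h(z',\Rre z_n)$, with $\rho_0<0$ in $\Om$. The level sets of $\rho_0$ are translates of each other, so all have Levi index less than $q$.

Multiplying the normal vector at $0$ by a suitable complex affine function, we get a complex affine map $V$ with $d\rho_z(V(z))=1+O(|z|^2)$. Put $\sigma'=\sigma-C_2\delta r^2/2$ and $\rho_1(z)=\rho_0(z-\sigma'V(z))$. For $|z|\le Cr$,
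\[
\rho(z-\sigma'V(z))=\rho(z)-\sigma'+O(\delta r^2).
\]
So for large $C_2$ we have $\rho_1<0$ where $\rho\le\sigma-C_2\delta r^2$, and $\rho_1\ge\delta^2$ where $\rho\ge\sigma-C_2\delta r^2/4$.

The level sets of $\rho_1$ also have index less than $q$. Hence at each point there is a subspace of dimension $n-q+1$ on which $\p\dbar\rho_1(\xi,\bar\xi)\ge-C|\p\rho_1(\xi)||\xi|$. On this subspace, the complex Hessian of $\beta=(\rho_1)_+^4(1+C'|z|^2)$ is at least
\[
(\rho_1)_+^2\big(12|\p\rho_1(\xi)|^2-C\rho_1|\p\rho_1(\xi)||\xi|+C'\rho_1^2|\xi|^2\big),
\]
with $C$ independent of $C'$ as long as $C'|z|\le1$. This is nonnegative for large $C'$.

Define $\tilde\beta$ by replacing $\rho_1$ with a Taylor polynomial, of bounded degree so high that $\tau^{10}(\beta-\tilde\beta)=o(1)$ in $C^2$ on $|z|\le2Cr$. For a large integer $l$, the weight
\[
G=\psi+\tau^{10}\tilde\beta+|z|^2+\tau^l(|z|^2-C^2r^2)_+^l
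\]
is admissible, because the last term dominates the Hessian of $\tau^{10}\tilde\beta$ for $|z|\ge2Cr$. Here $C$ is chosen so that the last term vanishes on $Q(p,4r)$. On the set where $u$ is wanted, $G=\psi+O(1)$.

Let $\chi$ be a cutoff supported in $\Om^\sigma$ and equal to $1$ for $\rho\le\sigma-C_2\delta r^2/4$. Then $|\dbar(\chi f)|_G\le|\dbar f|_\psi+e^{-\tau}|f|_\psi$. Use Theorem \ref{t:model}, with $N=0$, to solve $\dbar g=\dbar(\chi f)$ on $Q(p,3r)$, and then $\dbar u=\chi f-g$ on $Q(p,2r)$. This $u$ has the stated bounds. For polydiscs away from $b\Om$, use this last step with $G=\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:basic}]
Choose a lattice of points $p_i$ such that the balls $B(p_i,r/2)$ cover $\C^n$. Color it with $J=J(n)$ colors so that the polydiscs $Q(p_i,2r)$ of each color are disjoint. Let $\phi_i=r^2(1-|z-p_i|^2/r^2)_+^4$, and let $\psi_j=\psi-c_1t\sum\phi_i$, where the sum is over the first $j$ colors. For small $c_1=c_1(n)$ these weights are plurisubharmonic, $0\le\psi-\psi_j\le tr^2$, and $\psi-\psi_J\ge c_2tr^2$ with $c_2=c_2(n)>0$. On each $Q(p_i,4r)$ they agree with admissible plurisubharmonic weights.

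Put $f_0=f$. Given $f_{j-1}$, apply Lemma \ref{l:local} with the weight $\psi_{j-1}$ at the points of color $j$, obtaining forms $u_i$. Set $f_j=f_{j-1}-\dbar\sum\chi_iu_i$, where $\chi_i$ is supported in $Q(p_i,2r)$ and equals $1$ on $B(p_i,r)$. Then $\dbar f_j=\dbar f$. Where $\psi_j\ne\psi_{j-1}$, we have $f_j=f_{j-1}-\dbar u_i$. Since $tr^2\le\tau$, it follows that
\[
|f_j|_{\psi_j}\le E|f_{j-1}|_{\psi_{j-1}}+Ee^{2tr^2}|\dbar f|_\psi .
\]
Now $tr^2=b\tau^{a/2}$, so $E=e^{o(tr^2)}$. After $J$ steps,
\[
|f_J|_\psi\le e^{-c_2tr^2/2}|f|_\psi+e^{2tr^2}|\dbar f|_\psi .
\]
Also $f-f_J$ has a primitive of norm at most $e^{3tr^2}(|f|_\psi+|\dbar f|_\psi)$, and $\sigma$ has decreased by $JC_2\delta r^2$. Repeating this $\lfloor(4JC_2r^2)^{-1}\rfloor$ times gives \eqref{e:basic}, with $c=\min(1,c_2/(16JC_2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L2}]
We may assume that $\epsilon<1$, and that $\tau$ is large, since bounded $\tau$ is covered by the unweighted estimate and duality. Take $\Om=B$ with its quadratic defining function, and $t=\tau^{\epsilon/2}$, $r=\tau^{-\epsilon/8}$. Add $\tau\varphi$ to all the weights above.

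Lemma \ref{l:local} remains true with $\tau^{-2}$ in place of $C_2\delta r^2$. In its proof, use the convex barrier $\tau^{10}(\rho-\sigma')_+^4$ and replace $\varphi$ by a Taylor polynomial. We can then repeat the $J$ bumping steps $\lfloor\tau\rfloor$ times, which gives \eqref{e:basic} with $e^{-\tau}$ in place of $e^{-ct}$. Apply this to $Sf$, with $S$ at scale $1/\tau$, and use \eqref{e:smooth}. In $L^2(B,e^{-2\tau\varphi})$ we obtain $f=\dbar u+f'$, with
\[
\|u\|\le e^{3t}(\|f\|+\|\dbar f\|),\qquad\|f'\|\le\tfrac12\|f\|+e^{3t}\|\dbar f\|.
\]
The theorem follows from $\|f\|^2\le\|u\|\|\dbar^*f\|+\|f'\|\|f\|$.
\end{proof}

\section{The Proof of Theorem \ref{t:dbar}}\label{s:dbar}

\subsection{Sufficiency}
Assume (i). Let $s$ be so large that $a=1/(s-1)$ satisfies $2^a<1+c/4$. Put $\delta_j=2^{-j}$ and $t_j=b\delta_j^{-a}$, with $b$ small and $j\ge j_0$ large.

Take $S_j,K_j$ as in \eqref{e:smooth}, at a scale $\mu_j$ that is a small fixed multiple of $\delta_j$. Use the bumps $\exp(-b'(\mu_j-|z_l|^2/\mu_j)^{-a})$. By Cauchy's estimates their Gevrey norms are bounded uniformly in $j$, for large $H$. If $b'$ is small compared with $b$, the normalized kernel of $S_j$ has Gevrey norm at most $e^{t_j}$.

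Extend $f$ to a $G^s$ form on $\C^n$. Then $\dbar f$ is flat on $\bar\Om$. By \eqref{e:flat}, its Gevrey norm on $\Om^{\delta_j}$ is $O(e^{-10t_j})$ if $b$ is small. Start with $f_{j_0}=f$. Given $f_j$ on $\Om^{\delta_j}$ with $\dbar f_j=\dbar f$, let $u_j$ be given by Proposition \ref{p:basic}. On $\Om^{\delta_{j+1}}$, set
\[
U_j=K_jf_j+S_ju_j,\qquad f_{j+1}=f_j-\dbar U_j=S_j(f_j-\dbar u_j)+K_j\dbar f .
\]
The numbers $N_j=|f_j|_{t_j|z|^2}$ satisfy
\[
N_{j+1}\le2e^{-ct_j}N_j+Ce^{-9t_j}.
\]
Since $4t_{j+1}/t_j=4\cdot2^a<4+c$, it follows that $N_j=O(e^{-4t_j})$. The unweighted sup norms of $u_j$ and $f_j-\dbar u_j$ are then $O(e^{-2t_j})$. So the Gevrey norms of $S_ju_j$ and $f_{j+1}$ are $O(e^{-t_j})$. Hence $u=\sum U_j$ converges in $G^s(\bar\Om)$ and $\dbar u=f$. This proves (ii), and (iii) follows.

\subsection{Prescribed support}
Let $g$ be a smooth $(0,k)$-form, $1\le k\le n-q$, with compact support in $\Om^{\sigma-\delta/4}$. Write $\|g\|_t=\int|g|e^{t(|z|^2-1)}$. Pair $g$ with $(0,n-k)$-forms $f$, and use \eqref{e:basic} to bound the pairing in terms of $|f|_\psi$ and $|\dbar f|_\psi$. The Hahn--Banach theorem gives a form $u$, with measure coefficients supported in the closure of $\Om^\sigma$, such that
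\[
\|u\|_t\le e^t(\|g\|_t+\|\dbar g\|_t),\qquad\|g-\dbar u\|_t\le e^{-ct}\|g\|_t+e^t\|\dbar g\|_t .
\]

Now let $g$ be closed, of class $G^s$, and supported in $\bar\Om$. By smoothing characteristic functions with $S_j$, choose cutoffs $\chi_j$ that are supported in $\Om^{-\delta_j}$ and equal $1$ on $\Om^{-2\delta_j}$. By \eqref{e:flat}, $\dbar\chi_j\wedge g$ and $(\chi_{j+1}-\chi_j)g$ have Gevrey norms $O(e^{-10t_j})$ for small $b$. Start with $g_{j_0}=\chi_{j_0}g$. Let $u_j$ be the form just constructed for $g_j$, with $\sigma=-3\delta_j/4$, and set
\[
U_j=K_jg_j+S_ju_j,\qquad g_{j+1}=g_j-\dbar U_j+(\chi_{j+1}-\chi_j)g .
\]
Then $g_j$ is supported in $\Om^{-\delta_j}$, and $\dbar g_j=\dbar\chi_j\wedge g$. The numbers $\|g_j\|_{t_j}$ satisfy the same recursion as $N_j$. So $\sum U_j$ converges in $G^s$ to a primitive of $g$ with support in $\bar\Om$.

\subsection{Necessity}
This is a version of the test class argument of \cite{ES}. Assume (iii), and suppose the Levi form has $q$ negative eigenvalues at $0\in b\Om$. Choose linear coordinates so that those directions and the normal span $V=\{z_{q+2}=\dots=z_n=0\}$. In $V$, the complement of $\Om$ is strictly pseudoconvex at $0$. So there is a holomorphic polynomial $h$, with $h(0)=0$, such that $\Rre h\le-|z|^2$ on $V\setminus\Om$ near $0$.

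Let $\omega$ be the Bochner--Martinelli $(0,q)$-form on $V$ with pole at a point $p\in V\setminus\bar\Om$. Let $\omega_0\in G^s(\bar\Om)$ agree with its pullback to $\C^n$ near $V\cap\bar\Om$. In the Koszul complex with generators $e_{q+2},\dots,e_n$, let $\iota$ be contraction with $(z_{q+2},\dots,z_n)$, and let $e=\sum\bar z_je_j/\sum|z_j|^2$. The forms $\omega_{i+1}=e\wedge\dbar\omega_i$ vanish near $V$ and satisfy $\iota\omega_{i+1}=\dbar\omega_i$. By (iii), we can solve $\dbar v_i=\omega_i-\iota v_{i+1}$ for descending $i$. Then $\dbar v_0=\omega$ on $V\cap\bar\Om$.

Extend $v_0$ smoothly to $V$. The current $\omega-\dbar v_0$ is supported in $V\setminus\Om$, and its $\dbar$ is the point mass at $p$. Test it against $\chi e^{lh}$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. For $p$ near $0$ this gives $|e^{lh(p)}|\le C_pe^{-c'l}$ for all $l$, with $c'>0$ independent of $p$. That is false once $|h(p)|<c'$. \qed

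\section{Proof of Theorem \ref{t:dbarb}}\label{s:dbarb}

Take $s$ large enough that Theorem \ref{t:dbar} applies and $\rho$ can be chosen in $G^s$. Let $\alpha\in G^s_{0,k}(M)$ be $\dbarb$-closed, with $k\le n-1-q$. Choose a $G^s$ field $\bar N$ of type $(0,1)$ near $M$ with $\bar N\rho=1$. For forms with $\bar N\lrcorner f=0$, the equation $\bar N\lrcorner\dbar f=0$ is a determined first order system for which $M$ is noncharacteristic. It has a unique formal solution along $M$ with data $\alpha$.

This formal solution satisfies Gevrey bounds. In coordinates that flatten $M$, its derivatives of order $l$ at a point depend only on the Taylor polynomials of order $l$ of the coefficients and the data. Those polynomials are uniformly bounded on complex balls of radius $l^{1-s}/C$. The Cauchy--Kovalevskaya theorem therefore bounds the derivatives by $C\,l!\,(Cl^{s-1})^l$. By \cite{Bru}, the formal solution is the jet of a $G^s$ form $f$ on $\C^n$.

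The form $\dbar f$ formally solves the same system in degree $k+1$, with data $\dbarb\alpha=0$. So it is flat on $M$. Thus the form equal to $\dbar f$ on $\Om$ and to $0$ elsewhere is closed and of class $G^s$. By Theorem \ref{t:dbar}, it has a $G^s$ primitive $u$ supported in $\bar\Om$. Then $f-u$ is a closed extension of $\alpha$, which proves (1). If also $k\ge q$, then $f-u=\dbar v$ with $v\in G^s(\bar\Om)$. Restricting to $M$ proves (2). \qed

\section{Examples}\label{s:ex}

Fix a Hermitian metric on $T^{1,0}M$, and let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of the Levi form $\mathcal L$. Weak $Z(q)$, which is part of weak $Y(q)$, asks for a field $\Upsilon$ of Hermitian endomorphisms with
\[
0\le\Upsilon\le I,\qquad\tr(\Upsilon\mathcal L)\le\mu_1+\dots+\mu_q,\qquad\tr\Upsilon\ne q.
\]
In $\C^5$, with $x_j=\Rre z_j$, let $M$ be the zero set of
\[
\rho=|z_1|^6+|z_2|^6-x_1^2x_2^2+|z_3|^2+|z_4|^2+|z_5|^2-1 .
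\]
Euler's identity shows that $\rho\le-1$ at every critical point, so $M$ is a compact real analytic hypersurface. The Hessian of $-x_1^2x_2^2$ in $(x_1,x_2)$ has determinant $-12x_1^2x_2^2\le0$. Hence the Levi form has index less than $2$, and Theorem \ref{t:dbarb} solves $\dbarb$ on $(0,2)$-forms.

\begin{prop}
There is no continuous metric and continuous $\Upsilon$ for which $M$ satisfies weak $Z(2)$.
\end{prop}
\begin{proof}
Consider the point $(x,0,0,0,\sqrt{1-x^6})$, with $x$ small and real. In the tangent basis $L_1,\dots,L_4$ that projects to $\p/\p z_1,\dots,\p/\p z_4$, the Levi matrix is diagonal, with entries $9x^4+O(x^{10})$, $-x^2/2$, $1$, $1$. So in any metric $\mu_1\asymp-x^2$ and $0\le\mu_2\le Cx^4$.

Let $v$ be a unit eigenvector for $\mu_1$. The trace inequality forces $\langle\Upsilon v,v\rangle\ge1-O(x^2)$. The equations $\mathcal L(v,L_j)=\mu_1\langle v,L_j\rangle$ show that any limit of $v$ as $x\to0$ lies in the span of $L_1,L_2$ and is orthogonal to $L_1$. At $(0,0,0,0,1)$, this limit is fixed by $\Upsilon$. Exchanging $z_1$ and $z_2$ gives a second, independent fixed vector in the same plane. Thus $\Upsilon=I$ on that plane, which is the kernel of $\mathcal L$. At this point $\mu_1=\mu_2=0<\mu_3$, so the trace inequality forces $\Upsilon=0$ on the orthogonal complement. Hence $\tr\Upsilon=2$, which is not allowed.
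\end{proof}

\end{document}
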